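# Cliques in dense graphs with no induced four-cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex graph with no induced four-cycle and minimum degree $\delta$ has a clique of size at least $(3\delta+3-n)/2$. Rounded up, this is best possible for every $\delta\ge (n-1)/2$. In particular, minimum degree $n/2$ forces a clique of size $n/4$, as conjectured by Gyárfás and Sárközy. In contrast, $n^2/4$ edges do not force a clique of size $n/4$, which answers a 2002 question of Gyárfás, Hubenko and Solymosi. The same construction disproves a recent conjecture of Fløystad and Holmsen. We also prove that $n^2/4$ edges do force a clique of size $n/6$, answering a further question of Gyárfás and Sárközy.

## 1. Introduction

A graph is *$C_4$-free* if it has no induced cycle of length four. Write $n$, $\delta$ and $\omega$ for its order, minimum degree and clique number. Erdős asked whether dense $C_4$-free graphs have cliques of linear size. Let $\kappa(\varepsilon)$ be the least limit point of $\omega/n$ over sequences of $C_4$-free graphs with $n\to\infty$ and edge density tending to $\varepsilon$.

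### Previous results

Gyárfás, Hubenko and Solymosi [2] proved $\kappa(\varepsilon)\ge\varepsilon^2/10$. They observed that the cycle power $C_{4k+1}^k$ is $C_4$-free and $2k$-regular with $\omega=k+1$, and asked whether $\kappa(1/2)=1/4$. Holmsen [4] proved $\kappa(\varepsilon)\ge(1-\sqrt{1-\varepsilon})^2$, which gives $\kappa(1/2)\ge 0.0857$.

Gyárfás and Sárközy [3] proved that every $2k$-regular $C_4$-free graph on exactly $4k+1$ vertices has $\omega\ge k+1$. Under the hypothesis $\delta\ge n/2$ they obtained $\omega\ge n/6$, and conjectured $\omega\ge n/4$. They left open whether $n^2/4$ edges force $\omega\ge n/6$.

Fløystad and Holmsen [1] studied $C_4$-free graphs that are *2-Leray*: the clique complex of every induced subgraph has no homology in dimensions at least two. For this subclass they proved $\omega/n\ge1-\sqrt{2(1-\varepsilon)}$, and $\omega/n\ge0.1501-o(1)$ at density $1/2$. They conjectured that a 2-Leray graph of density $\varepsilon\in(2/g,1)$ with no induced cycle of length in $[4,g]$ satisfies
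$$\frac{\omega}{n}\ \ge\ 1-\sqrt{\frac{(g-1)^2}{g(g-2)}\,(1-\varepsilon)}-o(1). \tag{FH}$$
Cycle powers with added universal vertices attain this value.

### New results

Our main theorem solves the minimum-degree problem exactly for $\delta\ge(n-1)/2$.

**Theorem 1.** *Every $C_4$-free graph satisfies*
$$\omega\ \ge\ \Big\lceil \frac{3\delta+3-n}{2}\Big\rceil .$$
*Equality is attained for all integers $n,\delta$ with $(n-1)/2\le\delta\le n-1$. In particular, $\delta\ge n/2$ implies $\omega>n/4$.*

In terms of complements, a graph with no induced $2K_2$ and maximum degree $\Delta$ has a vertex cover of size at most $3\Delta/2$.

The extremal examples for Theorem 1 are cycle powers with added universal vertices. For edge density, these graphs turn out not to be extremal.

**Theorem 2.** *For $29/80\le\varepsilon<1$,*
$$\kappa(\varepsilon)\le 1-\sqrt{\tfrac{17}{15}(1-\varepsilon)} .$$
*In particular $\kappa(1/2)<1/4$. The examples are 2-Leray over every field. The conjecture (FH) fails for $g=4$ and $g=5$ at every density in its range.*

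**Theorem 3.** *A $C_4$-free graph with $\bar e$ non-edges satisfies $\omega\ge n-\frac53\sqrt{\bar e}$. Hence*
$$\kappa(\varepsilon)\ge1-\sqrt{\tfrac{25}{18}(1-\varepsilon)},$$
*and $n^2/4$ edges force $\omega>n/6$.*

Theorem 3 needs no homological hypothesis. Together, Theorems 2 and 3 give $1/6\le\kappa(1/2)<0.2473$. We do not determine the exact value. All three proofs are elementary and self-contained.

## 2. Preliminaries

Let $G$ be $C_4$-free with vertex set $V$. We write $u\sim v$ if $u$ and $v$ are **equal or adjacent**, and put $N[v]=\{u:u\sim v\}$. A *non-neighbour* of $v$ is a vertex outside $N[v]$. For $S\subseteq V$, let $\omega(S)$ be the clique number of $G[S]$.

We use three standard facts (compare [2, 3]).

**(F1)** If $u\not\sim v$, then $N[u]\cap N[v]$ is a clique.

**(F2)** If $A$ and $B$ are disjoint cliques, the sets $N[a]\cap B$ for $a\in A$ are nested. So if $a\in A$ has the fewest neighbours in $B$, then $A\cup(N[a]\cap B)$ is a clique.

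**(F3)** A vertex set that is not a union of two cliques contains an independent triple or an induced pentagon.

A failure of (F1) or (F2) exhibits an induced $C_4$. For (F3), take a shortest odd cycle in the complement. It is induced and contains no induced $2K_2$, so it has length 3 or 5.

Both lower bounds are proved by fixing a suitable vertex $x$ and setting
$$L=N[x],\qquad R=V\setminus L,\qquad t=|L|-\omega,\qquad K_z=N[z]\cap L\quad(z\in R).$$
Each $K_z$ is a clique by (F1). **Every clique misses at least $t$ vertices of $L$.**

## 3. Proof of Theorem 1

Let $x$ have minimum degree, so that $|N[v]|\ge|L|=\delta+1$ for all $v$. Suppose the bound fails. This means exactly that
$$|R|<2t. \tag{1}$$

For $u\in L$ put
$$f(u)=|L\setminus N[u]|,\qquad O(u)=N[u]\cap R .$$
The choice of $x$ gives $|O(u)|\ge f(u)$. Since each $K_z$ is a clique, every nonempty $S\subseteq L$ satisfies
$$\sum_{u\in S}f(u)\le\sum_{z\in R}|K_z\cap S|<2t\,\omega(S). \tag{2}$$

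Let $L'=\{u\in L:f(u)>0\}$. This set is nonempty, because $t>0$. Call an edge $uv$ with $u,v\in L'$ *thin* if $N[u]\cap N[v]\cap L$ is a clique. Edges whose common neighbourhood is a clique also drive the proof for regular graphs in [3].

We will use (2) to find a closed walk of thin edges, and then count the neighbours of this walk in $R$.

### Step 1. $L$ has no independent set of size four.

Suppose $S$ is one. Any two vertices of $L$ with at most one non-neighbour in $S$ have two common neighbours in $S$. By (F1), such vertices form a clique. So at least $t$ vertices of $L$ have two or more non-neighbours in $S$. Then $\sum_{u\in S} f(u)\ge2t$, contradicting (2).

### Step 2. Every independent triple in $L$ lies on an induced hexagon in $L$.

Let $a,b,c$ be the triple. Partition $L$ into sets $U,Q,P$, consisting of the vertices with zero, exactly one, and at least two non-neighbours in the triple. Write $Q=Q_{ab}\cup Q_{bc}\cup Q_{ca}$ according to the two neighbours. By (F1), the union of $U$ with any one of these three sets is a clique.

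Suppose $Q$ is a union of two cliques. The larger one together with $U$ is a clique, so $t\le|P|+|Q|/2$. This gives $f(a)+f(b)+f(c)\ge 2t$, contradicting (2).

Suppose $Q$ contains an induced pentagon. There are ten edges between it and $\{a,b,c\}$, so some vertex, say $a$, has at least four neighbours on it. By (F1), it has five. The pentagon is then covered by the two cliques $Q_{ab}$ and $Q_{ca}$, which is impossible.

By (F3), $Q$ contains an independent triple. It has one vertex in each of $Q_{ab},Q_{bc},Q_{ca}$, and forms an induced hexagon with $a,b,c$.

### Step 3. For $u\in L'$, the set $N[u]\cap L$ has no independent triple.

Otherwise, Step 2 gives an induced hexagon $v_0\dots v_5$ in $L$ with $u\sim v_0,v_2,v_4$. By (F1), $u\sim v_i$ for all $i$.

Let $e\in L\setminus N[u]$. Its neighbours on the hexagon form a clique by (F1). By Step 1, they include a vertex of even index and one of odd index. So they are exactly $v_i,v_{i+1}$ for some $i \bmod 6$. This partitions the nonempty set $L\setminus N[u]$ into classes $E_0,\dots,E_5$, with two properties.

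* There is no edge $ee'$ with $e\in E_i$ and $e'\in E_{i+2}$, since $e\,v_{i+1}v_{i+2}\,e'$ would be an induced $C_4$.
* Classes of opposite parity are completely joined. A non-adjacent pair from $E_0,E_1$ would form an independent set with $v_3,v_5$. A non-adjacent pair from $E_0,E_3$ would do so with $v_2,v_5$. Both contradict Step 1, and the other cases are symmetric.

By symmetry, assume there is $e\in E_0$. Apply Step 2 to $e$ together with each of the pairs
$$\{v_2,v_4\},\qquad\{v_3,v_5\},\qquad\{v_2,v_5\}.$$
In each resulting hexagon, the two neighbours of $e$ are non-adjacent, so by (F1) one of them lies outside $N[u]$. It lies in some $E_j$ and is adjacent to $e$ and to a member of the pair. In the three cases this forces $j\in\{1,3\}$, $j\in\{3,5\}$ and $j\in\{1,5\}$, respectively.

Hence at least two odd classes are nonempty. Repeating the argument from an odd class shows that at least two even classes are nonempty. Representatives of these four classes induce a $C_4$, a contradiction.

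### Step 4. An inequality for subsets of $R$.

*Let $K\subseteq L$ be a clique, and let $\emptyset\ne Z\subseteq R$ satisfy $K_z\subseteq K$ for all $z\in Z$. If $W\subseteq R\setminus Z$ has no edges to $Z$, then*
$$|Z|+|W|<t. \tag{3}$$

If $z,z'\in Z$ were non-adjacent, then $N[z]\cap N[z']$ would be a clique of size at least
$$2|L|-|K|-|R|\ \ge\ \omega+2t-|R|\ >\ \omega .$$
So $Z$ is a clique. By (F2), $Z\cup K_z$ is a clique for some $z\in Z$. Therefore
$$\omega+t\le|N[z]|\le\omega+|R|-|Z|-|W|,$$
and (3) follows from (1).

As a consequence, **$N[u]\cap L$ is not a clique for any $u\in L'$.** If it were, then $|O(u)|\ge f(u)\ge t$. This contradicts (3) with $K=N[u]\cap L$, $Z=O(u)$ and $W=\emptyset$.

### Step 5. There is a thin edge.

Suppose there is none. Let $u\in L'$ and $S=N[u]\cap L$.

If $S$ were a union of two cliques, (F2) would give $v\in S$ with $N[v]\cap S$ a clique. Since $S$ is not a clique, $v$ would have a non-neighbour in $S$, and $uv$ would be thin. So by (F3) and Step 3, $S$ contains an induced pentagon.

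Let $v_0\dots v_4$ be any such pentagon. A *cap* of the edge $v_iv_{i+1}$ is a vertex of $L\setminus N[u]$ adjacent to both of its ends. Caps have three properties.

**(a) Every edge of the pentagon has a cap.** Since $v_0v_1$ is not thin, it suffices to show that $S\cap N[v_0]\cap N[v_1]$ is a clique. Suppose it contains $a\not\sim b$. By Step 3 and (F1), each of $v_2,v_3,v_4$ lies in exactly one of $N[a],N[b]$. Say $a\sim v_3$. Then (F1) gives $a\sim v_2$ and $a\sim v_4$. So $b,v_2,v_4$ is an independent triple in $S$, contradicting Step 3.

**(b) A cap has no other neighbour on the pentagon.** This follows from (F1).

**(c) Caps of consecutive edges are adjacent, and caps of disjoint edges are not.** The first statement is Step 3 applied at the common end, with $u$ as the third vertex. An edge between caps of $v_iv_{i+1}$ and $v_{i+2}v_{i+3}$ would form an induced $C_4$ with $v_{i+1},v_{i+2}$.

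Choose a cap $z_i$ of $v_iv_{i+1}$ for each $i \bmod 5$. Now apply (a)–(c) with centre $v_1$ and the induced pentagon $u\,v_0z_0z_1v_2$. Let $w$ be a cap of $z_0z_1$, so that $w\not\sim v_1$ and $w\not\sim u$. The vertices $z_4$ and $z_2$ are caps of $v_0z_0$ and $z_1v_2$, so $w\sim z_4,z_2$. By (F1), also $w\sim z_3$.

If $w\sim v_i$, then (F1) applied to $v_i,z_{i+1}$ gives $w\sim v_{i+1}$. Since $w\not\sim v_1$, it follows that $w$ is adjacent to no $v_i$. Thus
$$I=\{u,w,v_0,\dots,v_4,z_0,\dots,z_4\}\subseteq L$$
induces an icosahedron.

Suppose $|N[y]\cap I|\ge7$. Then $N[y]$ contains an antipodal pair of $I$ and a third vertex of $I$. By symmetry, take these to be $u,w,v_0$. Repeated use of (F1) gives $y\sim z_0,v_1,z_1,v_2,\dots$, so $I\subseteq N[y]$.

Such vertices $y$ form a clique by (F1). Hence at least $t$ vertices of $L$ have six or more non-neighbours in $I$. This gives $\sum_{v\in I}f(v)\ge6t=2t\,\omega(I)$, contradicting (2).

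### Step 6. A closed walk of thin edges.

Let $ab$ be thin, and put
$$A=N[a]\cap N[b]\cap L,\qquad B=(N[b]\cap L)\setminus N[a].$$
The set $A$ is a clique. The set $B$ is a clique by Step 3, and is nonempty by Step 4. Choose $c\in B$ with the fewest neighbours in $A$. Then $c\not\sim a$, and $bc$ is thin by (F2).

There are finitely many ordered thin edges. Iterating therefore gives a periodic sequence $(v_i)_{i\in\mathbb Z}$ in which every $v_iv_{i+1}$ is thin and $v_{i-1}\not\sim v_{i+1}$. Applying (F1) to $v_i,v_{i+2}$ shows that also $v_{i-1}\not\sim v_{i+2}$.

### Step 7. Counting along the walk.

Put
$$F_i=L\setminus N[v_i],\qquad O_i=O(v_i),\qquad o_i=|O_i|,\qquad \zeta_i=|O_i\cap O_{i+1}|.$$
Recall that $o_i\ge|F_i|>0$.

The complements in $L$ of $F_i\cup F_{i+1}$ and of $F_{i-1}\cup F_{i+1}$ are cliques, so both unions have size at least $t$. Also $F_i\subseteq F_{i-1}\cup F_{i+1}$ by (F1), so
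$$|F_{i-1}\cup F_i|+|F_i\cup F_{i+1}|\le|F_{i-1}|+|F_i|+|F_{i+1}|.$$
Consequently
$$o_i+o_{i+1}\ge t,\qquad o_{i-1}+o_{i+1}\ge t,\qquad o_{i-1}+o_i+o_{i+1}\ge2t. \tag{4}$$

If $u\not\sim v$ in $L$, then $O(u)\cap O(v)=\emptyset$. In particular,
$$\zeta_{i-1}+\zeta_i\le o_i. \tag{5}$$

If $u,v\in L$ are adjacent, there is no edge between $O(u)\setminus O(v)$ and $O(v)\setminus O(u)$, as it would create an induced $C_4$. Thus $O_i\cap O_{i+1}$ has no edges to the disjoint sets $O_{i+2}\setminus O_{i+1}$ and $O_{i-1}\setminus O_i$. Applying (3) with $Z=O_i\cap O_{i+1}$ and $K=N[v_i]\cap N[v_{i+1}]\cap L$ gives
$$\zeta_i>0\quad\Longrightarrow\quad \zeta_i+(o_{i+2}-\zeta_{i+1})+(o_{i-1}-\zeta_{i-1})<t. \tag{6}$$

We claim that every $\zeta_i$ is positive. Suppose $\zeta_0=0$. Reversing the sequence if necessary, assume $o_1\le o_0$. By (6),
$$\zeta_1=0\quad\text{or}\quad\zeta_1+o_0<t. \tag{7}$$
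Since $o_1>0$ and $o_0+o_1\ge t$, either case gives $\zeta_1<o_1$. So there is a vertex $z\in O_1\setminus O_2$.

The set $N[z]$ avoids the disjoint sets $O_0$ and $O_2\setminus O_1$, while $|N[z]\cap R|\ge|L|-\omega=t$. By (1),
$$o_0+o_2-\zeta_1<t.$$
Together with (4), this forces $\zeta_1>0$. Adding the inequality in (7) gives $2o_0+o_2<2t$. Since $o_1\le o_0$, this contradicts (4), and the claim follows.

Finally, average (4), (5) and (6) over a period. The averages $\bar o$ and $\bar\zeta$ satisfy
$$\bar o\ge\tfrac23t,\qquad \bar\zeta\le\tfrac12\bar o,\qquad 2\bar o-\bar\zeta<t .$$
The first two give $2\bar o-\bar\zeta\ge t$. This contradiction proves the lower bound.

### Sharpness

Let $m\ge4k+1$. The graph $C_m^k$ on $\mathbb Z_m$ joins vertices at cyclic distance at most $k$, and has clique number $k+1$. It is $C_4$-free: a 4-cycle lifts to a closed walk in $\mathbb Z$ with steps of length at most $k$, and the two neighbours of its least vertex give a chord.

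Given $n$ and $\delta$, put $\Delta=n-1-\delta\le(n-1)/2$. Take $C_{4k+1}^k$ if $\Delta=2k$, and $C_{4k+2}^k$ if $\Delta=2k+1$. Add universal vertices until there are $n$ vertices. The resulting graph is $C_4$-free, has minimum degree $\delta$, and has
$$\omega=n-\lfloor3\Delta/2\rfloor=\lceil(3\delta+3-n)/2\rceil. \qquad\blacksquare$$

## 4. Proof of Theorem 2

Let $B$ be a connected graph with at least one edge and girth greater than $g\ge4$. Define $G_k(B)$ on $V(B)\times\{1,\dots,2k\}$ as follows.

* Each fibre $C_u=\{u\}\times\{1,\dots,2k\}$ is a clique.
* For $u\neq v$, the vertices $(u,i)$ and $(v,j)$ are adjacent exactly when $uv\in E(B)$ and $i+j\ge k+2$.

**Induced cycles.** Suppose the projection of a nonempty vertex set $W$ induces a forest in $B$. Choose $u$ of degree at most one in that forest, and $(u,i)\in W$ with $i$ least. The neighbours of $(u,i)$ in $W$ form a clique, so $W$ does not induce a cycle of length at least four. Thus $G_k(B)$ has no induced cycle of length in $[4,g]$, and each $C_u\cup C_v$ induces a chordal graph.

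**Cliques.** Every clique lies in $C_u\cup C_v$ for some edge $uv$. If it meets both fibres, with least indices $i$ and $j$, its size is at most $4k+2-i-j\le3k$. This is attained, so $\omega=3k$.

**Non-edges.** Each non-edge of $B$ contributes $4k^2$ non-edges. Each edge of $B$ contributes $k(k+1)/2$.

**The Leray property.** The clique complex on any vertex set $W$ is the union, over $uv\in E(B)$, of the clique complexes on $W\cap(C_u\cup C_v)$. These pieces come from chordal graphs, so they have no homology in positive dimensions. Add them one at a time. Each meets the union of its predecessors in at most two disjoint simplices. By Mayer–Vietoris, no homology arises in dimension two or more.

Adding universal vertices preserves $n-\omega$, the number $\bar e$ of non-edges, the absence of these induced cycles, and the Leray property.

Take $B$ to be the Petersen graph, which has girth 5, ten vertices, 15 edges and 30 non-edges. For every $n\ge20k$ we obtain a 2-Leray $C_4$-free graph with
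$$n-\omega=17k,\qquad 2\bar e=255k^2+15k.$$
For $\varepsilon\ge29/80$ we may take $n=\lceil k\sqrt{255/(1-\varepsilon)}\,\rceil$. As $k\to\infty$, the density tends to $\varepsilon$ and
$$\omega/n\to1-\sqrt{\tfrac{17}{15}(1-\varepsilon)}.$$
Since $17/15>9/8$, this refutes (FH) for $g=4$.

For $g=5$ take the Heawood graph, which has girth 6, 14 vertices, 21 edges and 70 non-edges. Now $n\ge28k$, $n-\omega=25k$ and $2\bar e=581k^2+21k$. Every limiting density in $(2/5,1)$ is attainable, with
$$\omega/n\to1-\sqrt{\tfrac{625}{581}(1-\varepsilon)}.$$
Since $625/581>16/15$, this refutes (FH) for $g=5$. $\blacksquare$

For a concrete example, the Petersen construction with $k=26$ and $n=589$ has $86781>n^2/4$ edges and $\omega=147<n/4$.

## 5. Proof of Theorem 3

Let $\lambda=18/25$. For $S\subseteq V$, let $D(S)$ be twice the number of non-edges in $S$. We prove by induction on $n$ that
$$D(V)\ge\lambda(n-\omega)^2.$$
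We may therefore assume
$$D(S)\ge\lambda\big(|S|-\omega(S)\big)^2\quad\text{for all }S\subsetneq V. \tag{8}$$

Use the notation of Section 2. For $z\in R$ put $\gamma(z)=\omega-|K_z|\ge0$. The following lemma shows that if the vertices of a large clique in $R$ all have small $\gamma$, then $L$ has many non-edges.

**Lemma.** *Assume (8). Let $J\subseteq R$ be a clique of size $j\ge1$, and put $\Gamma=\sum_{z\in J}\gamma(z)$. Then*
$$D(L)+7\Gamma\ge jt+2j^2 .$$

**Proof.** *A forest.* For $u\in L$ put $A_u=N[u]\cap J$, and let $T_0=\{u\in L:A_u\ne\emptyset\}$. If $A_u$ and $A_v$ meet, then $u\sim v$, because each $K_z$ is a clique. If $u\sim v$, the two sets are nested by (F2).

Order $T_0$ by non-increasing $|A_u|$, and call the earlier neighbours of $u$ its *ancestors*. This defines a rooted forest in which two vertices are adjacent in $G$ exactly when one is an ancestor of the other. Incomparable vertices have disjoint sets $A_u$, and the set of a child is contained in that of its parent.

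Define the height
$$h(u)=\omega-1-\#\{\text{ancestors of }u\}.$$
The vertex $u$, its ancestors and $A_u$ together form a clique, so $|A_u|\le h(u)$.

Let $T=\{u\in T_0:h(u)<j\}$ and $m=|T|-j$. Since $j\le\omega$, all roots of $T$ have height $j-1$. Hence $u\in T$ has $j-1-h(u)$ ancestors in $T$, which gives
$$D(T)=m^2-j^2+\sum_{u\in T}\big(2h(u)+1\big). \tag{9}$$
For $z\in J$, the vertices of $K_z$ have distinct heights, so at most $\omega-j$ of them lie outside $T$. Thus
$$|K_z\cap T|\ge j-\gamma(z),\qquad\text{and so}\qquad \sum_{u\in T}|A_u|\ge j^2-\Gamma. \tag{10}$$

*A potential.* Put $c=0.14j$ and write $y_+=\max(y,0)$. For real $0\le a\le h\le j$ define
$$\Phi(a,h)=\big[\,2(h-c)_+^2-3(h-a)^2\,\big]_+ .$$
This function is non-decreasing in $a$. For $a+b\le h$ it satisfies
$$\Phi(a,h)+\Phi(b,h)\le\Phi(a+b,h). \tag{11}$$
If a term on the left vanishes, this is monotonicity. Otherwise the right side minus the left side equals
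$$3h^2-6ab-2(h-c)_+^2\ \ge\ 1.5h^2-2(0.86h)^2\ \ge\ 0.$$

Where $\Phi>0$, its derivative in $h$ is $4(h-c)-6(h-a)$. Where $\Phi=0$, we have $h-a\ge\sqrt{2/3}\,(h-c)_+$, so that expression is at most zero. Hence $\partial\Phi/\partial h\ge 6a-2h-4c$ almost everywhere. Integrating gives, for $a\le h\le j-1$,
$$\Phi(a,h)+6a-(2h+1)-4c\le\Phi(a,h+1). \tag{12}$$

Give $u\in T$ the weight $6|A_u|-(2h(u)+1)-4c$. By induction from the leaves, the subtree rooted at $u$ has total weight at most $\Phi(|A_u|,h(u)+1)$. Indeed, by (11) and monotonicity, the subtrees of its children weigh at most $\Phi(|A_u|,h(u))$ in total, and (12) adds the weight of $u$.

Applying (11) to the roots shows that $T$ has total weight at most $\Phi(j,j)=2(j-c)^2$. With (9) and (10), this yields
$$D(T)\ge m^2-4cm+3j^2-2c^2-6\Gamma. \tag{13}$$

*The rest of $L$.* Choose $z\in J$ with $\gamma(z)\le\Gamma/j$, and put $L_1=(L\setminus T)\cup K_z$. By (10),
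$$|L_1|-\omega(L_1)\ge t-m-\gamma(z).$$
Using (8) and the inequality $\lambda y^2\ge jy-j^2/(4\lambda)$, we obtain
$$D(L_1)\ge jt-jm-\Gamma-\tfrac{25}{72}j^2 .$$
The set $T\cap L_1$ is a clique, so $D(L)\ge D(T)+D(L_1)$. Therefore
$$D(L)+7\Gamma\ \ge\ jt+(m-0.78j)^2+\big(3-0.0392-0.6084-\tfrac{25}{72}\big)j^2\ \ge\ jt+2j^2 .\qquad\square$$

**The induction step.** Put $s=n-\omega$ and suppose $D(V)<\lambda s^2$. Deleting a universal vertex changes neither $s$ nor $D(V)$, so by (8) there is no universal vertex.

This time let $x$ have *maximum* degree, and put $d=|R|\ge1$. Let $J$ be a largest clique of $R$, with $j=|J|$ and $\Gamma$ as in the Lemma. Every vertex has at least $d$ non-neighbours, so
$$d(s+j)\le dn\le D(V)<\lambda s^2. \tag{14}$$
In particular, $t=s-d>0$.

Each $z\in R$ has $t+\gamma(z)$ non-neighbours in $L$. By (8),
$$D(V)\ge D(L)+2\Gamma+2dt+\lambda(d-j)^2,\qquad D(L)\ge\lambda t^2. \tag{15}$$
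The Lemma then gives
$$D(L)+2\Gamma=\tfrac57D(L)+\tfrac27\big(D(L)+7\Gamma\big)\ge\tfrac57\lambda t^2+\tfrac27(jt+2j^2). \tag{16}$$

These inequalities are homogeneous, so rescale to $s=1$ and $t=1-d$. From (15),
$$\lambda>\lambda t^2+2dt=\lambda+d(0.56-1.28d),$$
so $d>0.4$. If $d\ge0.58$, then (14) gives $d<0.72-0.58j$. Hence
$$0.4\le d\le\max\{0.58,\ 0.72-0.58j\}. \tag{17}$$

Combining (15) and (16) gives
$$0>\tfrac{175}{2}\big(D(V)-\lambda\big)\ge q(d):=-18+85d-67d^2+(25-151d)j+113j^2 .$$
The function $q$ is concave in $d$. Its values at the possible endpoints in (17) are
$$\begin{aligned}
q(0.4)&=5.28-35.4j+113j^2,\\
q(0.58)&=8.7612-62.58j+113j^2,\\
q(0.72-0.58j)&=8.4672-77.0616j+178.0412j^2 .
\end{aligned}$$
The discriminants of these quadratics in $j$ are less than $-1100$, $-43$ and $-91$, respectively, so all three are positive. Thus $q(d)>0$ throughout (17), a contradiction.

We conclude that $2\bar e\ge\frac{18}{25}(n-\omega)^2$, that is, $\omega\ge n-\frac53\sqrt{\bar e}$. If $G$ has at least $n^2/4$ edges, then $\bar e<n^2/4$, and so $\omega>n/6$. $\blacksquare$
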